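\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amssymb,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrS}{\mathscr S}
\newcommand{\scrW}{\mathscr W}
\newcommand{\gl}{\lambda}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\U}{U}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Commutators and Equivariant Trace Expansions]{Commutators, Euler's Equation, and Equivariant Trace Expansions on $\R^n$}
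\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the expansion of $\Tr(R_gT_wA(H-\gl)^{-K})$, $\gl\to\infty$, due to Savin and Schrohe. Here $A$ and $H$ are Shubin type pseudodifferential operators, $T_w$ is a Heisenberg-Weyl operator, and $R_g$ is a metaplectic operator. Commutators with affine functions of position and momentum show that the trace satisfies an ordinary differential equation of Euler type, up to an error of any prescribed order. Solving it gives the expansion, together with a formula for the noncommutative residue in which $H$ does not occur. No symbols with parameter and no oscillatory integrals are needed.

One assertion of the original theorem, rapid decay in the absence of fixed points, is false as stated. We give a counterexample and determine exactly when it holds.
\end{abstract}

\maketitle
\tableofcontents

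\section{Introduction}

Expansions of operator traces connect the spectrum of an elliptic operator with invariants of its symbol. The best known such invariant is the noncommutative residue of Wodzicki \cite{Wod} and Guillemin \cite{Gu}. On a closed manifold it appears in the first logarithmic term of the expansion of $\Tr(A(H-\gl)^{-K})$ established by Grubb and Seeley \cite{GS1}. An equivariant residue for finite group actions was found by Dave \cite{Dave}.

Savin and Schrohe \cite{SS} developed this theory for the algebra on $\R^n$ spanned by the operators $R_gT_wA$ with $g\in\U(n)$, $w\in\C^n$, and $A$ a classical Shubin operator; see also \cite{SS1,SS2}. Their main result, \cite[Theorem 3.2]{SS}, says that for a suitable elliptic operator $H$ and $\gl\to\infty$ in a sector,
\begin{equation}\label{expansion}
\begin{split}
\Tr(R_gT_wA(H-\gl)^{-K})\sim{}&\sum_{j=0}^\infty c_j(-\gl)^{(2m+\ord A-j)/\ord H-K}\\
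&+\sum_{j=0}^\infty\big(c_j'\ln(-\gl)+c_j''\big)(-\gl)^{-j-K},
\end{split}
\end{equation}
where $m=\dim_\C\ker(g-1)$, and that $c_0'\ord H$ does not depend on $H$. They diagonalize $g$ and use Mehler's formula to write the trace as an oscillatory integral. They expand the integrand in the weakly parametric calculus of \cite{GS1}, split the domain into three regions, and apply stationary phase on the two outer ones. A final argument removes the oscillating terms created by the splitting. More recently, Seiler \cite{Sei} derived resolvent trace expansions for Shubin operators from another calculus with parameter.

The proof in this article rests on two observations about the Euler vector field of phase space, which acts on operators through commutators. First, under the functional $B\mapsto\Tr(R_gT_wB)$ it acts as multiplication by $-2m$, up to terms of lower order, provided that $v\mapsto gv+w$ has a fixed point. Second, if we add to it the vector field $(\ord H)\gl\partial_\gl$, then every product of Shubin operators and resolvents becomes an eigenvector, again up to terms of lower order. Iteration gives the differential equation \eqref{ode} for the trace. The first sum in \eqref{expansion} consists of solutions of the homogeneous equation, and the logarithms are resonances. The only estimate involving $\gl$ is the usual norm bound for the resolvent.

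We obtain all assertions of \cite[Theorem 3.2]{SS} under the original hypotheses, with one necessary correction. Part (d) of that theorem states that the trace is $O(|\gl|^{-\infty})$ whenever $v\mapsto gv+w$ has no fixed point. This fails already for a rank one operator $A$; see Section \ref{sect_compl}. We show that in this case the $c_j$ and $c_j'$ vanish, and we compute the $c_j''$. Rapid decay follows, in particular, when $A$ and $H$ have polynomial symbols.

The idea of lowering the order by commutators and Euler's relation goes back to Guillemin \cite{Gu}. Closest to our argument is Higson's proof \cite{Hig} of the meromorphic continuation of zeta functions, which Gautier-Baudhuit \cite{GB} extended to a setting that includes Weyl algebras. What we add is the twisted identity of Lemma \ref{twisted} and the use of $\gl\partial_\gl$, which allows us to work with the resolvent itself. Expanding the resolvent in powers of $1/\gl$, as in \eqref{taylor}, is a standard device; cf.\ \cite{GS1}. Polyhomogeneity has been described through approximate homogeneity by Debord and Skandalis \cite{DS}, and formulae for residues in that spirit are given by Couchet and Yuncken \cite{CY} and McDonald \cite{McD}.

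{\bf Structure of the article.} Section \ref{sect_op} lists the standard facts we use. In Section \ref{sect_res} we state and prove the theorem. Section \ref{sect_compl} contains the counterexample and some complements, which are not needed for the proof. An elementary lemma on Euler's differential equation is proved in the appendix.

\section{The Operators}\label{sect_op}

\subsection*{Shubin type operators}
All operators act on sections of a trivial vector bundle of finite rank over $\R^n$. We write $\Psi^d$ for the Fr\'echet space of operators $\op(b)$ whose symbols satisfy $|\partial_v^\alpha b(v)|\le C_\alpha(1+|v|)^{d-|\alpha|}$, $v=(x,p)\in\R^{2n}$. For $d\in\Z$, the subspace $\Psi^d_{\rm cl}$ consists of those whose symbols have an expansion into terms homogeneous of degree $d,d-1,\ldots$ for $|v|\ge1$. The associated Sobolev spaces are denoted by $\cH^s$. Besides the rules for products and adjoints we need the following facts; see \cite[Chapter IV]{Shu}.
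\begin{enumerate}
\item[(S1)] $\Psi^d$ embeds continuously in $\scrB(\cH^s,\cH^{s-d})$. For $s>2n$, the inclusion $\cH^s\hookrightarrow L^2$ is of trace class.
\item[(S2)] An elliptic operator of order $d$ is Fredholm from $\cH^s$ to $\cH^{s-d}$. If it is invertible for one $s$, then it is invertible for all $s$, with inverse in $\Psi^{-d}$. If it is symmetric and $d>0$, then it is selfadjoint with domain $\cH^d$.
\item[(S3)] For $d<d'$, every $\op(b)\in\Psi^d$ is a limit in $\Psi^{d'}$ of operators with kernels in $\scrS(\R^{2n})$. One takes $\op(\chi(\varepsilon\,\cdot)b)$, $\varepsilon\to0$, with $\chi\in C_c^\infty$ equal to $1$ near $0$.
\end{enumerate}

For a real affine function $\ell$ on $\R^{2n}$ let $\hat\ell=\op(\ell)$. With the symplectic form $\sigma((x,p),(x',p'))=xp'-px'$ and $e\in\R^{2n}$ we set
\[
\partial_eB=i\big[\widehat{\sigma(e,\cdot)},B\big],\qquad\text{so that}\qquad\partial_e\op(b)=\op(\partial_eb).
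\]
Thus taking the commutator with any $\hat\ell$ differentiates the symbol and lowers the order by one.

\subsection*{Heisenberg-Weyl and metaplectic operators}
We identify $(x,p)$ with $x-ip\in\C^n$. Then $\U(n)$ acts on $\R^{2n}$ and preserves $\sigma$. For $w=a-ik\in\C^n$ let $T_wu(x)=e^{ikx-iak/2}u(x-a)$, and for $g\in\U(n)$ let $R_g$ be the lift of $g$ to the complex metaplectic group, as in \cite{SS}. These operators are unitary on $L^2$ and isomorphisms of $\scrS(\R^n)$. Conjugation by $T_w$ translates symbols by $w$, and $R_g^{-1}\hat\ell R_g=\widehat{\ell\circ g}$ by \cite[Theorem 7.13]{deG}. Hence $V=R_gT_w$ satisfies
\begin{equation}\label{egorov}
V^{-1}\hat\ell\,V=\widehat{\ell\circ\Phi},\qquad\Phi(v)=g(v+w).
\end{equation}
We need no further information on $V$. We write
\[
\tau(B)=\Tr(VB).
\]
By (S1), this is a continuous functional on $\Psi^d$ for $d<-2n$.

The map $\Phi$ is conjugate to $v\mapsto gv+w$ by a translation, so one of them has a fixed point if and only if the other does. If there is none, then $gw$ is not in the range of $g-1$. In that case we choose a real linear function $\ell_0$ that vanishes on this range and has $\ell_0(gw)=1$. Then
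\begin{equation}\label{nabla}
\ell_0\circ\Phi=\ell_0+1,\qquad\text{and we put}\qquad\nabla B=[B,\hat\ell_0].
\end{equation}

\section{Expansion of the Resolvent Trace}\label{sect_res}

Let $H\in\Psi^\fm_{\rm cl}$, $\fm>0$, have a scalar and strictly positive principal symbol $h_\fm$. For $0<\delta<\pi$ let $S_\delta=\{\gl\ne0:|\arg\gl-\pi|<\delta\}$. All estimates in $\gl$ refer to $\gl\to\infty$ in $S_\delta$. The next statement is standard; we include the proof for completeness.

\begin{proposition}\label{resolvent}
The resolvent $Q=Q(\gl)=(H-\gl)^{-1}$ exists for large $\gl\in S_\delta$. For every $s\in\Z$ it is a meromorphic function on $\C$ with values in $\scrB(\cH^s,\cH^{s+\fm})$, and it is $O(1)$ in the norm of this space.
\end{proposition}

\begin{proof}
Let $\Lambda=1+C^*C$ with $C=\op(h_\fm^{1/(2\fm)})$. Then $\Lambda\ge1$ is elliptic of order one, and $H-\Lambda^\fm\in\Psi^{\fm-1}$. By (S2) we may use $\|\Lambda^su\|_{L^2}$ as the norm of $\cH^s$. For $t\ge1$ and $\gl\in S_\delta$ we have $|t^\fm-\gl|\ge c(t^\fm+|\gl|)$ with some $c>0$. By the spectral theorem, $Q_0=(\Lambda^\fm-\gl)^{-1}$ is therefore $O(1)$ from $\cH^s$ to $\cH^{s+\fm}$ and $O(|\gl|^{-1/\fm})$ from $\cH^s$ to $\cH^{s+\fm-1}$. So $(H-\Lambda^\fm)Q_0\to0$ in $\scrB(\cH^s)$, and
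\[
Q=Q_0\big(1+(H-\Lambda^\fm)Q_0\big)^{-1}
\]
exists for large $\gl$ and satisfies the bound. Meromorphy follows from the analytic Fredholm theorem.
\end{proof}

\begin{theorem}\label{main}
Let $g\in\U(n)$, $w\in\C^n$, $A\in\Psi^\fa_{\rm cl}$, and $m=\dim_\C\ker(g-1)$. Let $K\ge1$ be an integer with $\fa-K\fm<-2n$.
\begin{enumerate}
\item[(a)] $R_gT_wA(H-\gl)^{-K}$ is of trace class for all large $\gl\in S_\delta$.
\item[(b)] Its trace $f(\gl)$ is meromorphic on $\C$, and $f(\gl)=O(|\gl|^{-\varepsilon})$ for some $\varepsilon>0$.
\item[(c)] $f$ has the expansion \eqref{expansion}, with $\ord A=\fa$ and $\ord H=\fm$, uniformly in $S_\delta$.
\item[(d)] If $v\mapsto gv+w$ has no fixed point, then $f(\gl)\sim\sum_{j\ge0}c_j''(-\gl)^{-j-K}$, where
\begin{equation}\label{global}
c_j''=\binom{-K}{j}\,\tau\big(\nabla^N(AH^j)\big)
\end{equation}
for any $N\in\N_0$ with $N>\fa+j\fm+2n$. Hence $f(\gl)=O(|\gl|^{-\infty})$ if and only if all these numbers vanish. They do so if $A$ and $H$ have polynomial symbols.
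\item[(e)] The number $\fm c_0'$ depends neither on $H$ nor on $K$.
\end{enumerate}
\end{theorem}

We divide the proof into five steps.

\subsection*{Step 1. Two identities for $\tau$}
Suppose for the moment that $\Phi$ has a fixed point $v_0$. Choose a real basis $e_1,\ldots,e_{2n}$ of $\R^{2n}$ whose first $2m$ vectors span $\ker(g-1)$. Define affine coordinates $z_k$ by $v=v_0+\sum z_k(v)e_k$, and write $\partial_k=\partial_{e_k}$. For $k>2m$ the linear part of $z_k$ vanishes on $\ker(g-1)$, so it equals $\ell_k\circ(g-1)$ for some linear function $\ell_k$. Since $\Phi(v)-v=(g-1)(v-v_0)$, we get
\begin{equation}\label{normal}
\ell_k\circ\Phi-\ell_k=z_k,\qquad k>2m.
\end{equation}
We define
\[
\cE B=\sum_{k=1}^{2n}\hat z_k\,\partial_kB,\qquad
\cD B=2mB+\cE B-\sum_{k>2m}[\partial_kB,\hat\ell_k].
\]
Both maps preserve each $\Psi^d$ and each $\Psi^d_{\rm cl}$, and neither involves $H$.

\begin{lemma}\label{twisted}
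Let $B\in\Psi^d$ with $d<-2n$.
\begin{enumerate}
\item[(a)] If $\Phi$ has no fixed point, then $\tau(\nabla B)=\tau(B)$.
\item[(b)] If $\Phi$ has a fixed point, then $\tau(\cD B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All terms depend continuously on $B\in\Psi^{d'}$ for $d<d'<-2n$. By (S3) we may thus assume that $B$ has its kernel in $\scrS(\R^{2n})$. For every operator $C$ with such a kernel, $\Tr(VC\hat\ell)=\Tr(\hat\ell VC)$, and \eqref{egorov} gives
\begin{equation}\label{basic}
\tau([C,\hat\ell])=\tau\big(\op(\ell\circ\Phi-\ell)\,C\big).
\end{equation}
In view of \eqref{nabla} this proves (a).

For (b), let first $k\le2m$. As $g$ preserves $\sigma$ and fixes $e_k$, the function $\sigma(e_k,\cdot)$ vanishes on the range of $g-1$, so it is invariant under $\Phi$. Hence $\tau(\partial_kC)=0$ by \eqref{basic}. Taking $C=\hat z_kB$, we find
\[
\tau(\hat z_k\partial_kB)=-\tau(B).
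\]
For $k>2m$, equations \eqref{normal} and \eqref{basic} with $C=\partial_kB$ give
\[
\tau(\hat z_k\partial_kB)=\tau([\partial_kB,\hat\ell_k]).
\]
Summing over $k$ proves (b).
\end{proof}

\subsection*{Step 2. Products of resolvents}
For $d\in\Z$ let $\scrW^d$ be the linear span of the functions
\begin{equation}\label{word}
\gl\mapsto A_0QA_1Q\cdots QA_r,\qquad r\ge0,\quad A_i\in\Psi^{a_i}_{\rm cl},\quad\sum a_i-r\fm=d,
\end{equation}
defined on the resolvent set of $H$. By (S2) they take values in $\Psi^d$. Clearly $\scrW^{d-1}\subset\scrW^d$ and $\scrW^d\scrW^{d'}\subset\scrW^{d+d'}$. Moreover $Q\in\scrW^{-\fm}$, and
\begin{equation}\label{lambdaQ}
\gl Q=HQ-1\in\scrW^0.
\end{equation}

\begin{lemma}\label{words}
Let $B\in\scrW^d$.
\begin{enumerate}
\item[(a)] If $d<-2n$, then $B$ is meromorphic on $\C$ with values in the trace class, and $\tau(B(\gl))=O(1)$.
\item[(b)] $[B,\hat\ell]\in\scrW^{d-1}$ for every real affine function $\ell$.
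\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{resolvent}, the product \eqref{word} is meromorphic and $O(1)$ in $\scrB(L^2,\cH^{-d})$. So (a) follows from (S1). For (b), apply the Leibniz rule and note that $[A_i,\hat\ell]\in\Psi_{\rm cl}^{a_i-1}$ and $[Q,\hat\ell]=-Q[H,\hat\ell]Q\in\scrW^{-\fm-1}$.
\end{proof}

Since $AQ^K\in\scrW^{\fa-K\fm}$, this proves part (a) of the theorem and the meromorphy in (b). From now on we study
\[
F(\gl)=(-\gl)^Kf(\gl)=\tau\big(A(-\gl Q)^K\big).
\]
Fix integers $M,N\ge1$ with
\begin{equation}\label{N}
N>\fa+M\fm+2n.
\end{equation}
The rational function $y^{-M}\big((1+y)^{-K}-\sum_{j<M}\binom{-K}{j}y^j\big)$ vanishes at infinity and has its only pole at $y=-1$. It therefore equals $\rho((1+y)^{-1})$ for a polynomial $\rho$. Multiplying by $y^M$ and substituting $y=-H/\gl$, we obtain
\begin{equation}\label{taylor}
A(-\gl Q)^K=\sum_{j=0}^M(-\gl)^{-j}C_j,\qquad C_j\in\scrW^{\fa+j\fm}.
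\end{equation}
Here $C_j=\binom{-K}{j}AH^j$ is independent of $\gl$ for $j<M$, and $C_M=AH^M\rho(-\gl Q)$ lies in $\scrW^{\fa+M\fm}$ by \eqref{lambdaQ}.

\subsection*{Step 3. The case without fixed points}
Apply Lemma \ref{twisted}(a) $N$ times to $A(-\gl Q)^K$, and then insert \eqref{taylor}. This gives
\[
F(\gl)=\sum_{j=0}^M(-\gl)^{-j}\tau(\nabla^NC_j)=\sum_{j<M}(-\gl)^{-j}\tau(\nabla^NC_j)+O(|\gl|^{-M}).
\]
Indeed, $\nabla^NC_j\in\scrW^{\fa+j\fm-N}$ by Lemma \ref{words}(b), so Lemma \ref{words}(a) applies in view of \eqref{N}. As $M$ is arbitrary, we obtain the expansion in (d). By Lemma \ref{twisted}(a), the value of \eqref{global} is the same for all $N$ in the stated range. If $AH^j$ has a polynomial symbol, then $\nabla^N(AH^j)=0$ for large $N$.

This proves (d). It also proves (c) and (e) in this case, with $c_j=c_j'=0$. In the remaining steps we assume that $\Phi$ has a fixed point.

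\subsection*{Step 4. Homogeneity}
Let $\theta=\gl\partial_\gl$ and $\cT=\cD+\fm\theta$.

\begin{lemma}\label{homog}
$(\cT-2m-d)\,\scrW^d\subset\scrW^{d-1}$ for every $d\in\Z$.
\end{lemma}

\begin{proof}
Put $\cG=\cE+\fm\theta$. By Lemma \ref{words}(b), the double commutators in $\cD$ map $\scrW^d$ to $\scrW^{d-2}$. So we have to show that
\begin{equation}\label{eigen}
(\cG-d)B\in\scrW^{d-1}\quad\text{for }B\in\scrW^d.
\end{equation}
For $B\in\scrW^d$ and $C\in\scrW^{d'}$,
\[
\cG(BC)=(\cG B)C+B(\cG C)+\sum_k[\hat z_k,B]\,\partial_kC,
\]
and the last sum belongs to $\scrW^{d+d'-2}$. Hence \eqref{eigen} passes to products, and it suffices to check it for the factors in \eqref{word}.

If $B\in\Psi^d_{\rm cl}$, then $\theta B=0$, and $(\cE-d)B\in\Psi^{d-1}_{\rm cl}$ by Euler's relation for the principal symbol. In particular $\cE H-\fm H\in\Psi^{\fm-1}_{\rm cl}$. For $B=Q$ we therefore have, modulo $\scrW^{-\fm-1}$,
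\[
\cE Q=-\sum_k\hat z_kQ(\partial_kH)Q\equiv-Q(\cE H)Q\equiv-\fm\,QHQ.
\]
On the other hand, $\theta Q=\gl Q^2=QHQ-Q$ by \eqref{lambdaQ}. Thus $\cG Q\equiv-\fm Q$, as required.
\end{proof}

\subsection*{Step 5. The differential equation}
Let
\[
P(s)=\prod_{i=0}^{N-1}(s-2m-\fa+i).
\]
Since $\cT(\gl^rB)=\gl^r(\cT+r\fm)B$, Lemma \ref{homog} shows that $\cT$ preserves the space $\gl^K\scrW^{\fa-K\fm}$, which contains $A(-\gl Q)^K$. On this space $\tau(\cT B)=\fm\theta\,\tau(B)$ by Lemmas \ref{twisted}(b) and \ref{words}(a). Together with \eqref{taylor} this gives
\[
P(\fm\theta)F=\tau\Big(P(\cT)\big(A(-\gl Q)^K\big)\Big)=\sum_{j=0}^M(-\gl)^{-j}\,\tau\big(P(\cT-j\fm)C_j\big).
\]
Here $P(\cT-j\fm)C_j\in\scrW^{\fa+j\fm-N}$ by $N$ applications of Lemma \ref{homog}. By \eqref{N} and Lemma \ref{words}(a), each of the traces on the right exists and is $O(1)$. On operators independent of $\gl$, the map $\cT$ agrees with $\cD$. We arrive at
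\begin{equation}\label{ode}
P(\fm\theta)F=\sum_{j<M}b_j(-\gl)^{-j}+O(|\gl|^{-M})
\end{equation}
with the constants $b_j=\binom{-K}{j}\tau\big(P(\cD-j\fm)(AH^j)\big)$.

The roots of $P$ are simple. Hence the equation $P(\fm\theta)u=b_j(-\gl)^{-j}$ has the solution
\begin{equation}\label{particular}
u_j=\begin{cases}
\dfrac{b_j}{P(-j\fm)}\,(-\gl)^{-j}&\text{if }P(-j\fm)\ne0,\\[2.5ex]
\dfrac{b_j}{\fm P'(-j\fm)}\,(-\gl)^{-j}\ln(-\gl)&\text{if }P(-j\fm)=0.
\end{cases}
\end{equation}
The roots of $s\mapsto P(\fm s)$ lie in $\frac1\fm\Z$, so $\gamma=-M+\frac1{2\fm}$ is not among them. Lemma \ref{euler}, applied to $F-\sum_{j<M}u_j$, yields constants $c_i$ with
\[
F(\gl)=\sum_{i<N}c_i(-\gl)^{(2m+\fa-i)/\fm}+\sum_{j<M}u_j(\gl)+O(|\gl|^\gamma).
\]
After collecting equal terms, the coefficients of $(-\gl)^\alpha$ and $(-\gl)^\alpha\ln(-\gl)$ with $\alpha>\gamma$ are determined by $F$. So these expansions are compatible as $M\to\infty$. Division by $(-\gl)^K$ proves (c). All exponents in \eqref{expansion} are negative, which gives the estimate in (b).

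Finally, we read off $c_0'$ from \eqref{particular} with $M=1$. If $\fa<-2m$, then $P(0)\ne0$ and $c_0'=0$. If $\fa\ge-2m$, then $P(0)=0$ by \eqref{N}, and
\begin{equation}\label{residue}
\fm\,c_0'=\frac{\tau\big(P(\cD)A\big)}{P'(0)}.
\end{equation}
For any two choices of $(H,K)$ we may use the same $N$. The right hand side of \eqref{residue} is then the same for both. This proves (e) and completes the proof of Theorem \ref{main}.\hfill$\Box$

\section{Rapid Decay, Locality, and Zeta Functions}\label{sect_compl}

\subsection*{A counterexample to rapid decay}
Take $g=1$ and $w\ne0$, so that there is no fixed point. Let $H=\frac12(|x|^2-\Delta)$, and let $\Pi$ be the orthogonal projection onto its ground state $\psi=\pi^{-n/4}e^{-|x|^2/2}$. Then $\Pi\in\Psi^\fa_{\rm cl}$ for every $\fa$, and
\[
\Tr\big(T_w\Pi(H-\gl)^{-K}\big)=\langle T_w\psi,\psi\rangle\Big(\frac n2-\gl\Big)^{-K}=e^{-|w|^2/4}\Big(\frac n2-\gl\Big)^{-K}.
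\]
This is not $O(|\gl|^{-\infty})$, contrary to \cite[Theorem 3.2(d)]{SS}. For an elliptic example take $A=1+\Pi$ and $K>n$; the identity contributes $O(|\gl|^{-\infty})$ by Theorem \ref{main}(d). The integration by parts used at this point in \cite{SS} lowers the order of the symbol in $(x,p)$, but in general it gives no decay in $\gl$ beyond $|\gl|^{-K}$.

\subsection*{Locality of the coefficients}
Let $\tilde A,\tilde H$ be a second pair with $A-\tilde A\in\Psi_{\rm cl}^{\fa-L}$ and $H-\tilde H\in\Psi_{\rm cl}^{\fm-L}$, $L\ge1$. Lemmas \ref{words} and \ref{homog} and their proofs remain valid if both resolvents are admitted in \eqref{word}. We have $Q-\tilde Q=Q(\tilde H-H)\tilde Q\in\scrW^{-\fm-L}$. Hence $\gl Q-\gl\tilde Q\in\scrW^{-L}$ by \eqref{lambdaQ}, and $C_j-\tilde C_j\in\scrW^{\fa-L+j\fm}$. So Step 5 applies to $F-\tilde F$, with $\fa-L$ in place of $\fa$.

It follows that the two pairs have the same $c_j'$ when $L>2m+\fa+j\fm$. They also have the same $c_j$ when $L>j$, unless the corresponding power occurs in the second sum of \eqref{expansion} as well. Each of these coefficients thus depends on only finitely many homogeneous components of the symbols.

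\subsection*{Zeta functions and heat traces}
In \cite[Section 4]{SS}, the pole structure of $\zeta(z)=\Tr(R_gT_wAH^{-z})$ and the expansion of $\Tr(R_gT_wAe^{-tH})$ are deduced from the resolvent expansion by the general transition formulae of \cite{GS2}. This deduction applies to Theorem \ref{main} as it stands. The corrected part (d) still shows that $\zeta$ is entire in the absence of fixed points: a term $(-\gl)^{-j-K}$ corresponds to at most a simple pole of $\Gamma(z)\zeta(z)$ at $z=-j$, which the pole of $\Gamma$ accounts for. The evaluation of the residue as an integral over a sphere, \cite[Theorem 5.3]{SS}, is a separate result that we do not reprove.

\subsection*{More general operators}
We used that $g$ is symplectic, but never that it is unitary. Theorem \ref{main} therefore holds for every metaplectic operator in place of $R_g$, with $2m$ replaced by the real dimension of $\ker(g-1)$. Likewise, the assumptions on $h_\fm$ served only to ensure ellipticity and the conclusion of Proposition \ref{resolvent}.

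\section{Appendix}

\subsection*{Euler's differential equation}
As before, $\theta=\gl\partial_\gl$.

\begin{lemma}\label{euler}
Let $\alpha_1,\ldots,\alpha_N,\gamma$ be distinct real numbers, and let $G$ be holomorphic for large $\gl\in S_\delta$. If $\prod_i(\theta-\alpha_i)\,G=O(|\gl|^\gamma)$, then there are constants $c_i$ with
\[
G(\gl)=\sum_{i=1}^Nc_i(-\gl)^{\alpha_i}+O(|\gl|^\gamma).
\]
\end{lemma}

\begin{proof}
Put $-\gl=e^t$. Then $\theta=\partial_t$, and $t$ ranges over a half strip $\{\re t>t_0,\ |\im t|<\delta\}$. Let $h$ be holomorphic there with $|h(t)|\le Ce^{\gamma\re t}$, and let $\alpha\ne\gamma$ be real. The equation $(\partial_t-\alpha)u=h$ has the holomorphic solution
\[
u(t)=\int_{t_0+1}^te^{\alpha(t-s)}h(s)\,ds\quad\text{if }\alpha<\gamma,
\]
and
\[
u(t)=-\int_0^\infty e^{-\alpha s}h(t+s)\,ds\quad\text{if }\alpha>\gamma.
\]
In both cases $|u(t)|\le C'e^{\gamma\re t}$; in the first, integrate vertically and then horizontally. Applying this $N$ times, we find $u=O(e^{\gamma\re t})$ with $\prod_i(\partial_t-\alpha_i)(G-u)=0$. Hence $G-u$ is a linear combination of the functions $e^{\alpha_it}$.
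\end{proof}

\end{document}
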